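\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\title[One sandpile, three halting problems]{One periodic sandpile makes three halting problems undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cairns proved that vertex prediction, global halting and local halting are undecidable for periodic abelian sandpiles on $\Z^3$ with finitely many chips added. We give a short, self-contained proof in which one explicit sandpile serves for all three problems. Its avalanche is finite if a Turing machine rejects its input, is infinite but confined to a circuit if the machine runs forever, and topples every site infinitely often if the machine accepts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

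A \emph{configuration} $s:\Z^3\to\Z_{\ge0}$ places $s(v)$ chips on each site $v$ of the cubic lattice. A site holding six or more chips is \emph{unstable}, and \emph{toppling} it passes one chip to each of its six neighbours. The \emph{sandpile process} topples unstable sites one at a time, in any order that leaves no unstable site waiting forever.

Cairns \cite{cairns} showed that no algorithm can predict this process, even when $s$ is periodic apart from finitely many chips. The purpose of this paper is to give a simpler proof.

\subsection{The odometer}

Let $u(v)\in\Z_{\ge0}\cup\{\infty\}$ count the topplings at $v$. The function $u$ is the \emph{odometer}, and the \emph{abelian property} says that it is the same for every order of toppling. Write $\Delta f(v)=\sum_{w\sim v}(f(w)-f(v))$. We need three standard facts, whose short proofs are in Appendix~\ref{appendix}.

\begin{lemma}\label{basic}
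Let $s$ be a configuration with odometer $u$.
\begin{enumerate}
\item[(a)] If $f:\Z^3\to\Z_{\ge0}$ satisfies $s+\Delta f\le5$, then $u\le f$.
\item[(b)] If $s(v)$ plus the number of neighbours of $v$ that topple is at least $6$, then $v$ topples.
\item[(c)] If every site topples, then every site topples infinitely often.
\end{enumerate}
\end{lemma}

\subsection{The three problems}

A configuration is \emph{stable} if it has no unstable site, and \emph{periodic} if it has a period along each coordinate axis. The input to each problem is a periodic configuration, given by its periods and a finite table, and a finite list of chips to be added to it.

\smallskip
\emph{Vertex prediction.} Decide whether $u(0)>0$.

\smallskip
\emph{Global halting.} Decide whether $\sum_v u(v)=\infty$.

\smallskip
\emph{Local halting.} Decide whether $u(0)=\infty$.

\begin{theorem}[Cairns]\label{main}
All three problems are undecidable. They remain so for one fixed stable periodic configuration, with only the added chips as input.
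\end{theorem}

\subsection{Plan of the proof}

We turn a Turing machine and its input into a sandpile that behaves as follows.
\begin{center}
\smallskip
\begin{tabular}{l|cc}
The machine & Topplings in total & Topplings at the origin\\ \hline
rejects & finitely many & none\\
runs forever & infinitely many & none\\
accepts & infinitely many & infinitely many
\end{tabular}
\smallskip
\end{center}
Section~\ref{circuit} shows that a sandpile can carry out any finite system of local rules of the form ``$a$ and $b$ imply $c$''. Section~\ref{turing} simulates a Turing machine with three families of such rules. Section~\ref{end} deduces the theorem, and closes with notes on a single added chip and on other lattices.

\subsection{Earlier work}

Moore and Nilsson \cite{mn} built wires, gates and diodes from sites holding five and four chips, and proved that predicting finite sandpiles in three dimensions is P-complete. Cairns used their components in three constructions, one for each problem \cite[Theorems 2--4]{cairns}. For vertex prediction she stores states in binary on pairs of wires, and adds circuits that initialize the tape and report halting. For global halting she designs a second simulation, a partial cellular automaton of radius two in which a fast wave overtakes the growing ends of the tape. For local halting she surrounds the first circuit with a ``bomb''. We know of no other proof; the survey \cite{fp} and the recent paper \cite{lupercio} both quote hers. In the latter, Lupercio shows that vertex prediction is decidable on $\Z^2$, and leaves the other two problems open there.

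Our proof differs in three ways. First, the head of the machine starts all the work of each step, so the simulation stops by itself. Second, there is a single gate, which is one site, and its wiring is given by two formulas. Third, the sites outside the circuit simply hold as many chips as they safely can. This makes them explosive, and the explosion also carries the news of acceptance to the origin.

Several ingredients are borrowed. Wires and the use of a site with four chips are from \cite{mn}. Laying out time along a direction of the lattice, and the bomb with its inductive proof, are from \cite{cairns}; explosive backgrounds were studied earlier by Fey, Levine and Peres \cite{flp}. Copying a tape outward from the head is a familiar device in tile self-assembly (see, for example, \cite{sw}), and running the wires of two levels in perpendicular directions is standard in circuit design.

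\section{Sandpiles can follow rules}\label{circuit}

\subsection{Facts and rules}

Fix a finite set of \emph{symbols}. A \emph{fact} $a(p)$ is a symbol $a$ together with a position $p=(x,t)\in\Z^2$. A \emph{rule} has the form
\[
a(p)\wedge b(p)\ \Rightarrow\ c(p+e),
\]
where $a,b,c$ are symbols and $e\in\{-1,0,1\}\times\{0,1\}$, and it applies at every position $p$. Given finitely many rules, the \emph{closure} $\overline F$ of a set $F$ of facts consists of the facts derivable from $F$ in finitely many steps.

\begin{proposition}\label{prop}
Given finitely many rules and a symbol $\alpha$, one can compute a stable periodic configuration $s_0$, and assign a site to each fact, so that the following holds. Let $F$ be a finite set of facts, and let $s$ be $s_0$ with one chip added at the site of each fact in $F$.
\begin{enumerate}
\item[(i)] If $\overline F$ contains a fact with symbol $\alpha$, every site topples infinitely often.
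\item[(ii)] Otherwise the origin never topples, and the total number of topplings is finite if and only if $\overline F$ is finite.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition.

\subsection{One gate is enough}

A \emph{gate} is a triple of facts, called its \emph{terminals}, with repetition allowed. In the sandpile, any two terminals will set off the third. For each rule $r$, written as above, introduce an auxiliary symbol $r$, and at each position $p$ form the two gates
\[
\bigl(a(p),\,b(p),\,r(p)\bigr)\qquad\text{and}\qquad\bigl(r(p),\,r(p),\,c(p+e)\bigr).
\]
So there are finitely many kinds of gate, and one gate of each kind at each position.

Call a fact \emph{true} if it lies in $\overline F$, or if it is an auxiliary fact $r(p)$ whose premises $a(p)$ and $b(p)$ both lie in $\overline F$. If $r(p)$ is true, then both gates above have three true terminals. If it is not, each has at most one. Thus, counting repetitions,
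\begin{equation}\label{two}
\text{no gate has exactly two true terminals.}
\end{equation}

\subsection{The wiring fits on two levels}

Number the symbols, auxiliary ones included, by distinct integers in $\{1,\dots,n\}$, and do the same for the kinds of gate. Put $N=6n+6$. We draw a subgraph $H$ of $\Z^2\times\{0,1\}$.

The \emph{row} of the fact $a(x,t)$ is the straight path with vertices
\[
\bigl(X,\ Nt+3a+(x\bmod3),\ 0\bigr),\qquad N(x-1)\le X<N(x+2).
\]
The gate of kind $i$ at position $(x,t)$ is placed at the vertex
\[
\bigl(Nx+6i+3(t\bmod2),\ Nt,\ 1\bigr).
\]
Label its terminals $j=-1,0,1$, and join it to the row of terminal $j$ by a path called a \emph{leg} (Figure~\ref{legs}). The leg moves by $j$ in the first direction, runs in the second direction until it is above that row, and steps down onto it. The row is long enough to be met, because the terminal's position has first coordinate $x-1$, $x$ or $x+1$. Let $H$ consist of the vertices and edges of all rows and legs.

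\begin{figure}[ht]
\begin{tikzpicture}[scale=0.45]
\draw[gray,line width=2pt] (-8,2)--(4,2);
\draw[gray,line width=2pt] (-6,3.5)--(6,3.5);
\draw[gray,line width=2pt] (-4,5)--(8,5);
\draw[thick] (0,0)--(-1,0)--(-1,3.5);
\draw[thick] (0,0)--(0,2);
\draw[thick] (0,0)--(1,0)--(1,5);
\fill (-1,3.5) circle (0.22);
\fill (0,2) circle (0.22);
\fill (1,5) circle (0.22);
\draw[thick,fill=white] (-0.3,-0.3) rectangle (0.3,0.3);
\end{tikzpicture}
\caption{A gate and its three legs, seen from above. The gray rows are on level $0$. The legs are on level $1$ and step down at the dots.}\label{legs}
\end{figure}

\begin{lemma}\label{layout}
Distinct rows are disjoint, and distinct legs meet only at a common gate.
\end{lemma}

\begin{proof}
The second coordinate of a row determines $t$, $a$ and $x\bmod3$. Two rows that agree in these have values of $x$ at least $3$ apart, so their ranges of $X$ are disjoint.

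Away from its gate, a leg has first coordinate $Nx+6i+3(t\bmod2)+j$, which determines $x$, $i$, $j$ and $t\bmod2$. Its second coordinate stays in $[Nt,N(t+2))$, and this then determines $t$. The same applies to the gate itself, with $j=0$.
\end{proof}

It follows that $H$ has maximum degree three, and that deleting the gates leaves one finite component for each fact, namely its row and the legs that end there.

\subsection{Putting down the chips}

Stretch $H$ by a factor of $4$, so that each edge becomes a straight path of length four, and repeat the result with period $8$ in the third direction. Let $C$ be the set of sites on these paths. Every site of $C$ has at least two coordinates divisible by $4$. The origin is not in $C$, since no row has second coordinate $0$.

Deleting the gates cuts the stretched graph into finite connected pieces, which we call \emph{wires}. By \emph{the} wire of a fact we mean the one in the original copy of $H$; the other copies are there only for periodicity. The site assigned to a fact is the first site of its stretched row.

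For $v\in\Z^3$, let
\[
k(v)=\max\bigl(1,\ \#\{i: v_i\not\equiv2 \pmod 4\}\bigr).
\]

\begin{lemma}\label{spacing}
\textup{(a)} Adjacent sites of $C$ are consecutive on a stretched edge.

\textup{(b)} A site $v\notin C$ has fewer than $k(v)$ neighbours in $C$.
\end{lemma}

\begin{proof}
Let $w\in C$, and let $v$ be a neighbour that differs from it in coordinate $i$. If $4\nmid w_i$, then $w$ is interior to a stretched edge in direction $i$, and $v$ is next to $w$ on that edge. This gives (a), because $v_i$ and $w_i$ are not both divisible by $4$.

If $v\notin C$, it shows that $4\mid w_i$, so $w$ is obtained by rounding an odd coordinate of $v$ to the nearest multiple of $4$. Hence $v$ has at most as many neighbours in $C$ as it has odd coordinates. If it has any such neighbour, then it also has a coordinate divisible by $4$, which $k(v)$ counts as well.
\end{proof}

Call the wires of the facts $\alpha(p)$, and their copies, \emph{bare}. For $v\notin C$, let $\nu(v)$ be the number of neighbours of $v$ that lie in $C$ but not on a bare wire. Define
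\[
s_0(v)=\begin{cases}
5&\text{if $v$ is on a wire,}\\
4&\text{if $v$ is a gate,}\\
5-\nu(v)&\text{if $v\notin C$.}
\end{cases}
\]
This configuration is stable and has periods $12N$, $8N$ and $8$. Sites of $C$ have $k(v)\ge2$, so Lemma~\ref{spacing}(b) gives
\begin{equation}\label{full}
s_0(v)\ge6-k(v)\qquad\text{for every }v\in\Z^3.
\end{equation}

\subsection{What topples}

Let $s$ be as in Proposition~\ref{prop}. We say that a set topples if all its sites do.

\begin{lemma}\label{lower}
The wire of every fact in $\overline F$ topples.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(b), a wire topples if any site on it or next to it does. So the wires of $F$ topple. Also, if the wires of two terminals of a gate topple, then so does the gate, and hence so does the wire of the third terminal. Applying this to the two gates of a rule takes us from $a(p)$ and $b(p)$ to $r(p)$, and from there to $c(p+e)$. The lemma follows by induction on the length of a derivation.
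\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}\textup{(ii)}]
In the original copy of $H$, let $A$ consist of the wires of the true facts and the gates with three true terminals. Then $A$ contains all the added chips and, by hypothesis, no bare wire. We check that $s+\Delta 1_A\le5$, using Lemma~\ref{spacing}(a) to identify neighbours within $C$.

A site $v\in A$ has $s(v)\le6$ and at least one neighbour outside $A$, so the inequality holds there. For $v\notin A$, we have $s(v)=s_0(v)$, and $\Delta1_A(v)$ is the number of neighbours of $v$ in $A$. That number is zero if $v$ is on a wire, at most one if $v$ is a gate, by \eqref{two}, and at most $\nu(v)$ if $v\notin C$. In each case the inequality holds.

Lemma~\ref{basic}(a) now gives $u\le1_A$. So the origin never topples. If $\overline F$ is finite, then so is $A$, and there are finitely many topplings. If $\overline F$ is infinite, there are infinitely many by Lemma~\ref{lower}.
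\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}\textup{(i)}]
By Lemma~\ref{lower}, a bare wire topples. Let $m$ be the midpoint of a stretched edge in its row, so that $m\equiv(2,0,0)\pmod4$. Consider the path
\[
m+(0,1,0),\qquad m+(0,2,0),\qquad m+(0,2,1),\qquad o:=m+(0,2,2).
\]
These sites lie outside $C$ and have $k=2,1,1,1$. By Lemma~\ref{spacing}(b), the first has no neighbour in $C$ except the bare site $m$, and the others have none at all. So all four hold five chips, and they topple.

The rest is Cairns's bomb argument \cite[Section 7]{cairns}. Since $o\equiv(2,2,2)\pmod4$, a site $v\ne o$ differs from $o$ in at least $k(v)$ coordinates. It therefore has at least $k(v)$ neighbours that are closer to $o$ in the $\ell^1$ distance. If these topple, then so does $v$, by \eqref{full} and Lemma~\ref{basic}(b). By induction on the distance, every site topples, and Lemma~\ref{basic}(c) finishes the proof.
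\end{proof}

\section{Rules can run a Turing machine}\label{turing}

Let $M$ be a Turing machine with tape $\Z$, alphabet $\Gamma$ and blank letter $\beta$. Its set $Q$ of states includes a starting state $q_0$ and two halting states, $q_{\rm acc}$ and $q_{\rm rej}$. In any non-halting state $q$, on reading $\gamma$, it enters a state $q'$, writes a letter $\gamma'$, and moves by $\mu\in\{-1,1\}$.

As symbols we take the states, the letters, an end marker $\#$, and two \emph{signals} $\kappa_{-1}$ and $\kappa_{1}$. For every non-halting $q$, every $\gamma\in\Gamma$ and each $\varepsilon=\pm1$, take the following rules. A line with several conclusions stands for several rules.
\begin{align}
q(x,t)\wedge\gamma(x,t)&\ \Rightarrow\ \gamma'(x,t+1),\ \ q'(x+\mu,t+1),\ \ \kappa_\varepsilon(x+\varepsilon,t),\tag{R1}\\
\kappa_\varepsilon(x,t)\wedge\gamma(x,t)&\ \Rightarrow\ \gamma(x,t+1),\ \ \kappa_\varepsilon(x+\varepsilon,t),\tag{R2}\\
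\kappa_\varepsilon(x,t)\wedge\#(x,t)&\ \Rightarrow\ \beta(x,t+1),\ \ \#(x+\varepsilon,t+1).\tag{R3}
\end{align}
In words, the head makes its move and sends a signal each way. The signal copies the tape and then adds one blank cell at the end.

Start $M$ with its head at $0$ and its input within the cells $|x|\le\ell$. At time $t$, the head is at some $h$ with $|h|\le t$, and the cells $|x|>\ell+t$ are blank. The \emph{snapshot} $S_t$ consists of the fact $q(h,t)$ for the current state $q$, the facts $\gamma(x,t)$ giving the letters in the cells $|x|\le\ell+t$, and the two markers $\#(\pm(\ell+t+1),t)$.

\begin{lemma}\label{machine}
The closure of $S_0$ is finite if and only if $M$ halts. It contains a fact with symbol $q_{\rm acc}$ if and only if $M$ accepts.
\end{lemma}

\begin{proof}
A rule applied at time $t$ produces signals at time $t$ and other facts at time $t+1$. So we can find the closure one time step after another. Suppose its facts at time $t$, apart from signals, are exactly $S_t$, as they are for $t=0$.

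If the state in $S_t$ is halting, then no signal is launched, no rule applies, and the closure has no later facts. Otherwise (R1) applies at the head and nowhere else. Rule (R2) carries each signal across the letters on its own side of the head, until it reaches the marker, where (R3) applies and the signal stops. This produces finitely many signals, and the facts it produces at time $t+1$ are exactly $S_{t+1}$.

Thus the closure consists of the snapshots of the run, with finitely many signals for each. Both claims follow.
\end{proof}

\section{All three problems are undecidable}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U$ be a Turing machine whose halting problem is undecidable. Let $M$ read a bit followed by a word $w$, run $U$ on $w$, and, if $U$ halts, accept or reject according to the bit. Then it is undecidable whether $M$ accepts a given input, and also whether it rejects a given input.

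Apply Proposition~\ref{prop} to the rules for $M$, with $\alpha=q_{\rm acc}$. This fixes $s_0$. Given an input for $M$, add the chips for $F=S_0$. By Lemma~\ref{machine} and the proposition,
\[
u(0)>0\iff u(0)=\infty\iff M\text{ accepts},
\]
\[
\textstyle\sum_v u(v)<\infty\iff M\text{ rejects}.
\]
An algorithm for any of the three problems would therefore decide the halting problem for $U$.
\end{proof}

The two notes below recover variants mentioned in \cite{cairns}. They are not needed for Theorem~\ref{main}.

\subsection{Note: one added chip suffices}

Let the machine vary and start it on the blank tape, with $\ell=0$. Acceptance and rejection are still undecidable. Add a symbol $*$ and the rules
\[
{*}(x,t)\wedge{*}(x,t)\ \Rightarrow\ q_0(x,t),\ \ \beta(x,t),\ \ \#(x-1,t),\ \ \#(x+1,t).
\]
The closure of $F=\{{*}(0,0)\}$ is then $F\cup\overline{S_0}$. So when the periodic configuration is part of the input, all three problems are undecidable with a single added chip.

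\subsection{Note: higher dimensions and slabs}

On the following graphs, read the chip counts $4,5,6$ as $\deg v-2$, $\deg v-1$, $\deg v$.

\emph{The lattice $\Z^d$, $d>3$.} Repeat the stretched graph with period $8$ in each of the directions $3,\dots,d$. Let the path from $m$ to $o$ raise the coordinates $2,\dots,d$ by two, in turn. Its first site has only one odd coordinate, so $m$ is its only neighbour in $C$. The later sites have two coordinates congruent to $2$ modulo $4$, so they have no neighbour in $C$. Nothing else changes.

\emph{The slab $\Z^2\times\{0,\dots,L-1\}$, $L\ge3$.} Use one copy of $H$, stretched by $4$ horizontally and by $2$ vertically. Only Proposition~\ref{prop}(i) needs a new argument. As in Lemma~\ref{spacing}, a site $(x,y,z)\notin C$ has at most as many horizontal neighbours in $C$ as there are odd entries in $(x,y)$. Call the set of sites over $(x,y)$ a \emph{stack}, and define $k(x,y)$ by the same formula as before.

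We claim that a stack topples if $k$ adjacent stacks do. Its sites in $C$ topple, since a gate has $k=2$. Any other site topples if its toppled neighbours outnumber its neighbours in $C$. This is so when $4$ divides $x$ or $y$, because the vertical neighbours in $C$ have toppled and there are fewer than $k$ horizontal ones. Otherwise the stack misses $C$, and only its sites at heights $0$ and $2$ can have neighbours in $C$, at most $k$ each. The other sites of the stack then topple, and the one at height $1$ supplies the extra chip that these two need. This proves the claim.

A bare wire topples $m+(0,1,0)$, then $m+(0,2,0)$, and then the whole stack of that site. Induction on the distance from this stack shows that every site topples.

\appendix

\section{Standard facts about the odometer}\label{appendix}

Part (a) of Lemma~\ref{basic} is the least action principle \cite{flp}, and part (c) is in \cite{fmr}. Fix any permitted order of toppling, and let $u$ be its odometer.

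\begin{proof}[Proof of Lemma~\ref{basic}]
(a) Suppose not, and consider the first toppling that takes the count at some site $v$ above $f(v)$. Just before it, $v$ has toppled $f(v)$ times and each neighbour $w$ at most $f(w)$ times. So $v$ holds at most $s(v)+\Delta f(v)\le5$ chips and cannot topple.

(b) If $v$ never toppled, it would reach six chips and then wait forever.

(c) Suppose $u$ is finite at some site. That site receives only finitely many chips after its last toppling, so $u$ is finite at its neighbours, and hence everywhere. The number of chips at each $v$ then settles at $s(v)+\Delta u(v)$, which must be at most $5$. If $u\ge1$, we may take $f=u-1$ in (a) and obtain $u\le u-1$, which is absurd.
\end{proof}

The abelian property follows as well. If the odometer $u$ of one order is finite somewhere, we have just seen that it is finite everywhere and that $s+\Delta u\le5$. By (a) it bounds the odometer of any other order, and by symmetry the two are equal. Otherwise every order has $u\equiv\infty$.

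\begin{thebibliography}{9}

\bibitem{cairns}
H.~Cairns, \emph{Some halting problems for abelian sandpiles are undecidable in dimension three}, SIAM J. Discrete Math. \textbf{32} (2018), 2636--2666. arXiv:1508.00161.

\bibitem{flp}
A.~Fey, L.~Levine and Y.~Peres, \emph{Growth rates and explosions in sandpiles}, J. Stat. Phys. \textbf{138} (2010), 143--159. arXiv:0901.3805.

\bibitem{fmr}
A.~Fey, R.~Meester and F.~Redig, \emph{Stabilizability and percolation in the infinite volume sandpile model}, Ann. Probab. \textbf{37} (2009), 654--675.

\bibitem{fp}
E.~Formenti and K.~Perrot, \emph{How hard is it to predict sandpiles on lattices? A survey}, arXiv:1909.12150 (2019).

\bibitem{lupercio}
E.~Lupercio, \emph{The arithmetic of sandpile avalanches on the square lattice}, arXiv:2612.09288 (2026).

\bibitem{mn}
C.~Moore and M.~Nilsson, \emph{The computational complexity of sandpiles}, J. Stat. Phys. \textbf{96} (1999), 205--224.

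\bibitem{sw}
D.~Soloveichik and E.~Winfree, \emph{Complexity of self-assembled shapes}, SIAM J. Comput. \textbf{36} (2007), 1544--1569. arXiv:cs/0412096.

\end{thebibliography}

\end{document}
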